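\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}{\bar\rho}
\newcommand{\bn}{\bar n}

\begin{document}
\title{\textbf{Sharp relaxation rates for the compressible Navier-Stokes-Vlasov-Fokker-Planck system with vacuum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-dimensional compressible Navier-Stokes-Vlasov-Fokker-Planck system with density-dependent viscosity and drag is considered on the torus, for large initial data which may contain vacuum. Global weak solutions are constructed whenever the initial fluid density is bounded and the energy and entropy are finite. They converge to equilibrium in relative entropy, at a rate governed by the entropy that the initial distribution function carries on its high level sets. The rate is exponential if this function belongs to $L^p$ for some $p>1$, or if the initial density is bounded away from zero. For a class of data with vacuum a matching lower bound is proved. In this class the $L^p$ condition is also necessary for exponential convergence, and every algebraic rate occurs.
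\end{abstract}

\section{Introduction}

Sprays and aerosols are commonly described by a kinetic equation for the droplets, coupled by friction to the equations of the carrier gas \cite{williams}. This paper concerns the initial value problem (IVP) for the compressible Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system
\begin{equation}\label{m1}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2)_x+P(\rho)_x=(\mu(\rho)u_x)_x+\rho\int_\R(v-u)f\,dv,\\
&f_t+vf_x=\rho\big(f_v+(v-u)f\big)_v,\qquad (x,v)\in\T\times\R,\quad t>0,\quad \T:=\R/\mathbb Z,
\end{aligned}
\right.
\end{equation}
with
\begin{equation}\label{data}
(\rho,\rho u,f)|_{t=0}=(\rho_0,m_0,f_0).
\end{equation}
Here $\rho$ and $u$ are the density and the velocity of the fluid, and $f$ is the distribution function of the particles. As in \cite{LS}, the physical constants are normalized to one, and
\begin{equation}\label{P}
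P(\rho)=\rho^\gamma,\qquad \mu(\rho)=1+\rho^\beta,\qquad \gamma>1,\quad\beta\ge0.
\end{equation}
Both the friction and the velocity diffusion are proportional to $\rho$, so the particles move freely in vacuum.

Weak solutions of the three-dimensional system with constant drag were constructed by Mellet-Vasseur \cite{MV}. Near equilibrium, exponential convergence on the torus is known for incompressible and compressible fluids \cite{GHMZ,CKL,LMW}; see \cite{LNW,LS26} for recent perturbative results. For large data, Li-Shou \cite{LS} obtained global weak solutions of (\ref{m1})-(\ref{P}) when $\rho_0\in L^\infty$ and $f_0$ is bounded with a finite third moment. They showed that $\rho$ tends to its mean and that $u$ approaches its mass average. When $\inf\rho_0>0$, they also proved by compactness that $f$ tends to a Maxwellian in $L^1$. These results carry no rate. Dechicha-Hmidi \cite{DH} proved convergence of large weak solutions of the incompressible system. Choi-Shvydkoy \cite{CS} obtained exponential $L^1$ relaxation of large weak solutions for a compressible model with locally averaged drag. There the friction coefficient is a mollification of $\rho$ and has a positive lower bound, the initial density has finite Bresch-Desjardins entropy and no vacuum, and $f_0$ lies in a weighted $L^2$ space. For linear kinetic equations whose collision operator vanishes in part of the domain, we refer to \cite{BS,DHHM}.

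Our purpose is to determine the rate of convergence for the local system (\ref{m1}), with large data and with vacuum.

Write $n:=\int_\R f\,dv$ and $j:=\int_\R vf\,dv$, with initial values $n_0$ and $j_0$. The conserved quantities select the equilibrium $(\br,u_c,M_c)$, where
\[
\br:=\int_\T\rho_0\,dx,\quad \bn:=\int_\T n_0\,dx,\quad u_c:=\frac{\int_\T(m_0+j_0)\,dx}{\br+\bn},\quad M_c(v):=\bn M(v-u_c),\quad M(v):=\frac{e^{-v^2/2}}{\sqrt{2\pi}}.
\]
The relative entropy is
\begin{equation}\label{H}
H(t):=\int_\T\Big(\frac12\rho|u-u_c|^2+\Pi(\rho)\Big)dx+\int_{\T\times\R}f\log\frac f{M_c}\,dvdx,\qquad
\Pi(\rho):=\frac{\rho^\gamma-\br^\gamma-\gamma\br^{\gamma-1}(\rho-\br)}{\gamma-1},
\end{equation}
and $H_0$ denotes its value on the initial data.

\begin{defn}\label{defn}
A triple $(\rho,u,f)$ with $\rho,f\ge0$ is a global weak solution to the IVP $(\ref{m1})$-$(\ref{P})$ if, for every $T>0$,
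\[
\left\{
\begin{aligned}
&\rho\in L^\infty(\T\times(0,T)),\quad \sqrt\rho u\in L^\infty(0,T;L^2(\T)),\quad u\in L^2(0,T;H^1(\T)),\\
&(1+v^2+|\log f|)f\in L^\infty(0,T;L^1(\T\times\R)),
\end{aligned}
\right.
\]
and the following properties hold. The equations $(\ref{m1})$ are valid in distributions. The functions $\rho$, $\rho u$, $f$ are weakly continuous in time and take the values $(\ref{data})$. The integrals of $\rho$, $n$ and $\rho u+j$ over $\T$ are conserved. Finally,
\begin{equation}\label{ei}
H(t)+\int_0^t\int_\T\mu(\rho)|u_x|^2dxd\tau\le H_0\quad\text{for a.e. }t>0.
\end{equation}
\end{defn}

By the conservation laws, (\ref{ei}) is equivalent to the entropy inequality in \cite[Definition 1.1]{LS}. The rate of convergence will be expressed through
\begin{equation}\label{omega}
\omega(R):=\int_{\{f_0>R\}}f_0\log f_0\,dvdx,\qquad R\ge1,
\end{equation}
which decreases to zero as $R\to\infty$ whenever $f_0$ has finite entropy.

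\begin{theorem}\label{thm1}
Assume that $\br>0$, $\bn>0$, and
\begin{equation}\label{a1}
\left\{
\begin{aligned}
&0\le\rho_0\in L^\infty(\T),\qquad m_0=\frac{m_0}{\sqrt{\rho_0}}=0\ \text{ on }\{\rho_0=0\},\qquad \frac{m_0}{\sqrt{\rho_0}}\in L^2(\T),\\
&f_0\ge0,\qquad(1+v^2+|\log f_0|)f_0\in L^1(\T\times\R).
\end{aligned}
\right.
\end{equation}
Let $N_0\ge1$ be any number with
\begin{equation}\label{N0}
\br^{-1}+\bn^{-1}+\bn+\|\rho_0\|_{L^\infty}+H_0\le N_0.
\end{equation}
Then the IVP $(\ref{m1})$-$(\ref{P})$ has a global weak solution such that, for a.e. $t>0$,
\begin{align}
&0\le\rho(\cdot,t)\le\rho_+,\qquad \big|\{x\in\T\,|\,\rho(x,t)<\delta\}\big|\le Ce^{-\lambda t},\label{r1}\\
&H(t)+\int_t^{t+1}\|(u-u_c)(\tau)\|_{H^1}^2d\tau\le C\big(e^{-\lambda t}+\omega(e^{\lambda t})\big),\label{b1}
\end{align}
where $\rho_+,\delta,\lambda,C>0$ depend only on $\gamma$, $\beta$ and $N_0$. In particular, the solution always converges to $(\br,u_c,M_c)$ in relative entropy. The convergence is exponential if $f_0\in L^p(\T\times\R)$ for some $p\in(1,\infty]$.
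\end{theorem}

Without vacuum, finite entropy already gives exponential convergence.

\begin{theorem}\label{thm2}
Assume $(\ref{a1})$-$(\ref{N0})$ and $\rho_0\ge\rho_*$ for some constant $\rho_*>0$. Then the solution of Theorem \ref{thm1} satisfies $\rho\ge\delta\min\{1,\rho_*\}$ and, for a.e. $t>0$,
\begin{equation}\label{b2}
H(t)\le C_*H_0e^{-\lambda t},\qquad \|(\rho-\br)(t)\|_{L^\infty}+\|(u-u_c)(t)\|_{L^2}\le C_*e^{-\lambda t}.
\end{equation}
The rate $\lambda>0$ depends only on $\gamma,\beta,N_0$, and $C_*$ depends in addition on $\rho_*$. The same estimates hold for the unique solution of {\rm\cite[Theorem 1.2]{LS}}.
\end{theorem}

With vacuum, the term $\omega$ in (\ref{b1}) cannot be removed.

\begin{theorem}\label{thm3}
Assume $(\ref{a1})$-$(\ref{N0})$. Suppose that $\rho_0$ is even and vanishes on $(-\ell_0,\ell_0)$ for some $\ell_0\in(0,\frac12)$, that $m_0$ is odd, and that $f_0$ is a nonincreasing function of $x^2+v^2$ on $[-\frac12,\frac12]\times\R$. Then there are constants $R_0\ge1$ and $\Lambda_0>0$ such that the solution constructed for Theorem \ref{thm1} satisfies, for a.e. $t>0$,
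\begin{equation}\label{b3}
H(t)\ge\frac12\,\omega(R_0e^{\Lambda_0t}),\qquad \|f(t)-M_c\|_{L^1}\ge\frac12\int_{\{f_0>R_0e^{\Lambda_0t}\}}f_0\,dvdx.
\end{equation}
Consequently, each of $H(t)$ and $\|f(t)-M_c\|_{L^1}$ decays exponentially if and only if $f_0\in L^p(\T\times\R)$ for some $p>1$.
\end{theorem}

\begin{remark}
By $(\ref{r1})$, the Csisz\'ar-Kullback inequality and $(\ref{v2})$ below,
\[
\|\rho-\br\|_{L^2}^2+\|\sqrt\rho(u-u_c)\|_{L^2}^2+\|f-M_c\|_{L^1}^2+\|n-\bn\|_{L^1}^2+\|j-nu_c\|_{L^1}^2\le CH.
\]
The data of {\rm\cite[Theorem 1.1]{LS}} satisfy $(\ref{a1})$ with $f_0\in L^\infty$. For all such data with positive masses, vacuum included, Theorem \ref{thm1} therefore gives exponential decay of these quantities. The existence statement needs neither the boundedness of $f_0$ nor its third moment.
\end{remark}

\begin{remark}
Let $\alpha>0$ and $s=(x^2+v^2)^{1/2}$. In Theorem \ref{thm3}, take $f_0=s^{-2}|\log s|^{-2-\alpha}$ for small $s$ and $f_0=0$ elsewhere. Then $\omega(R)$ is comparable to $(\log R)^{-\alpha}$ for large $R$. By $(\ref{b1})$ and $(\ref{b3})$, $ct^{-\alpha}\le H(t)\le Ct^{-\alpha}$ for large $t$.
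\end{remark}

\begin{remark}
The proof uses three correctors to the entropy. The first is the interaction functional of Bony {\rm\cite{bony}} and Cercignani {\rm\cite{cercignani}}. Up to a constant factor, it is also the one-dimensional periodic form of the Wasserstein corrector with which Lu {\rm\cite{lu}} proved entropy decay for the linear Langevin equation. The estimate $(\ref{luest})$ is a one-dimensional version of his stress estimate. The third corrector is classical for viscous gases {\rm\cite{SZ,LS}}, and the upper bound of $\rho$ follows the approach of {\rm\cite{zlotnik,LS}}.

The main new point is the treatment of the set $\{\rho<\delta\}$, where the dissipation does not control $f$. We show that this set shrinks exponentially, while the interaction functional limits the concentration of $f$ to a linear growth in time. The kinetic energy of the particles in this set is recovered from the second corrector, which pairs the particle current with the fluid density. The mechanism behind Theorem \ref{thm3}, that particles which avoid the collision region slow down the relaxation, is known from the linear theory {\rm\cite{BS}}.
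\end{remark}

\begin{remark}
We do not claim uniqueness under $(\ref{a1})$. Outside the uniqueness class of {\rm\cite{LS}}, the theorems concern the solutions constructed in Section 4.
\end{remark}

Section 2 contains the a-priori estimates, and Section 3 gives the decay of regular solutions with constants independent of their regularity. The three theorems are proved in Section 4. The appendix recalls the existence result of \cite{LS} on which the approximation rests, and collects some inequalities in the velocity variable.

\section{The a-priori estimates}

In Sections 2 and 3, $(\rho,u,f)$ is a \emph{regular solution}, that is, a solution given by Lemma \ref{lemLS}, and its data satisfy (\ref{N0}). The system is invariant under the change of frame
\[
(\rho,u,f)(x,v,t)\mapsto\big(\rho(x+u_ct,t),\ u(x+u_ct,t)-u_c,\ f(x+u_ct,v+u_c,t)\big),
\]
so we assume $u_c=0$. The constants $c,C,c_i,C_i$ are positive and depend only on $\gamma,\beta,N_0$. In particular they do not depend on time, on $\inf\rho_0$, or on higher norms of the data.

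For $g\in L^1(\T)$, let $\av g:=\int_\T g\,dx$, and let $\I(g)$ be the periodic primitive of $g-\av g$ with zero mean. Then
\begin{equation}\label{I}
\|\I(g)\|_{L^\infty}\le\|g-\av g\|_{L^1}\le2\|g\|_{L^1},\qquad \I(g_x)=g-\av g.
\end{equation}
We use the following functions of $(x,t)$:
\[
\begin{aligned}
&S:=\int_\R v^2f\,dv,&&V:=nS-j^2\ge0,&&F:=\rho(j-nu),\\
&h:=\int_\R f\log\frac f{nM}\,dv\ge0,&&J:=\int_\R\frac{|f_v|^2}f\,dv,&&Q:=\int_\R\frac{|f_v+(v-u)f|^2}f\,dv.
\end{aligned}
\]
The integrands are understood to vanish where $f=0$. The kinetic part of $H$ and the dissipation are
\begin{equation}\label{ED}
E(t):=\int_\T h\,dx+\int_\T n\log\frac n{\bn}\,dx,\qquad D(t):=\int_\T\big(\mu(\rho)|u_x|^2+\rho Q\big)dx.
\end{equation}
Both integrals in $E$ are nonnegative. Finally, for $R>0$ we put
\[
\Psi_R(s):=s\log\Big(1+\frac sR\Big),\qquad \Omega(R):=\int_{\T\times\R}\Psi_R(f_0)\,dvdx.
\]

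\subsection{Basic estimates}

\begin{lemma}\label{lem21}
A regular solution satisfies
\begin{equation}\label{mom}
n_t+j_x=0,\qquad j_t+S_x=-F,\qquad(\rho u)_t+(\rho u^2+P(\rho)-\mu(\rho)u_x)_x=F.
\end{equation}
In particular $\av\rho=\br$, $\av n=\bn$ and $\av{\rho u+j}=0$. For $R>0$ and $0\le s\le t$,
\begin{align}
&\int_{\T\times\R}\Psi_R(f(t))\,dvdx+\int_0^t\!\int_{\T\times\R}\rho\Psi_R''(f)|f_v|^2dvdxd\tau=\Omega(R)+\int_0^t\!\int_{\T\times\R}\frac{\rho f^2}{R+f}\,dvdxd\tau,\label{ren}\\
&H(t)+\int_s^tD(\tau)\,d\tau=H(s).\label{ent}
\end{align}
\end{lemma}

\begin{proof}
The weighted bound in Lemma \ref{lemLS} gives $n,j,S\in L^\infty(0,T;L^2)$. It also allows us to test $(\ref{m1})_3$ with $1$, $v$ and $v^2/2$. This yields (\ref{mom}) and
\[
\frac{d}{dt}\frac12\av S=\av{\rho(n-S+uj)}.
\]

The kinetic equation has the form $f_t+vf_x=g_v$, with $g$, $f_v$ and $vf$ in $L^2(\T\times\R\times(0,T))$. Mollifying in $x$ and applying the energy identity to the difference of two mollifications, we see that $f\in C([0,T];L^2)$. Moreover $f$ is bounded, and $f_t,vf_x,f_{vv}\in L^2_{loc}((0,T];L^1\cap L^2)$. We may thus multiply the equation by $\Psi_R'(f)$ and integrate by parts. Since $s\Psi_R'(s)-\Psi_R(s)=s^2/(R+s)$, we obtain (\ref{ren}).

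By conservation of mass, (\ref{ren}) remains true when $\Psi_R(s)$ is replaced by $s\log(R+s)$, also in the initial term. As $R\to0$,
\[
\Psi_R''(s)=\frac1{R+s}+\frac R{(R+s)^2}\to\frac1s,\qquad\text{and}\qquad\Psi_R''(s)\le\frac2s.
\]
Fatou's lemma gives $\rho J\in L^1(\T\times(0,T))$. Dominated convergence then gives $\frac d{dt}\int f\log f\,dvdx=\av{\rho(n-J)}$. The energy identity of the fluid is
\[
\frac d{dt}\Big\langle\frac12\rho u^2+\Pi(\rho)\Big\rangle=-\av{\mu(\rho)u_x^2}+\av{\rho(uj-nu^2)}.
\]
Adding the three balances and using $Q=J-2n+S-2uj+nu^2$, we get (\ref{ent}).
\end{proof}

\begin{lemma}\label{lem22}
Let $\bar u(t):=\av{\rho u}/\br$. Then $H\le N_0$, $\int_0^\infty D\,dt\le N_0$, and
\begin{equation}\label{basic}
\left\{
\begin{aligned}
&\|\sqrt\rho u\|_{L^2}+\|\rho u\|_{L^1}+|\bar u|\le CH^{1/2},\qquad 0\le\av{P(\rho)}-P(\br)\le(\gamma-1)H,\\
&\|j\|_{L^1}+\|n-\bn\|_{L^1}\le CE^{1/2},\qquad \av S+\|f\log f\|_{L^1}\le C,\\
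&\|u-\bar u\|_{L^\infty}\le\|u_x\|_{L^1}\le D^{1/2},\qquad\|F\|_{L^1}^2\le\bn\|\rho\|_{L^\infty}D.
\end{aligned}
\right.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $H$ and $D$ follow from (\ref{ent}), and $(\ref{basic})_1$ follows from (\ref{H}). By (\ref{v2}), $\|j\|_{L^1}^2\le\bn\av{j^2/n}\le2\bn E$. The Csisz\'ar-Kullback inequality gives $\|n-\bn\|_{L^1}^2\le2\bn E$. Taking $z=\frac14$ in (\ref{v3}) gives $\av S\le4E+\frac32\bn$. Since $M_c\le\bn$,
\[
f\log^+f\le\Big(f\log\frac f{M_c}-f+M_c\Big)+(1+\log^+\bn)f.
\]
This bounds the positive part of $f\log f$ in $L^1$. The negative part is then bounded because $E\ge0$ and $\av S\le C$. Finally, $u-\bar u$ vanishes at some point of $\T$, and $|F|\le\rho(nQ)^{1/2}$ by (\ref{v1}).
\end{proof}

Since $u\in L^2(0,T;C^1(\T))$, the flow defined by $X_t(y,t)=u(X(y,t),t)$ and $X(y,0)=y$ consists of increasing $C^1$ diffeomorphisms of $\T$. The function $\varrho(y,t):=\rho(X(y,t),t)$ satisfies $\varrho X_y=\rho_0$. Define
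\[
\Phi:=\I(\rho u),\qquad
\theta(s):=\begin{cases}\log s+s^\beta/\beta,&\beta>0,\\2\log s,&\beta=0.\end{cases}
\]
Thus $\theta'(s)=\mu(s)/s$. Also $\theta(s)-\mu(0)\log s$ is bounded on bounded sets, where $\mu(0)=1$ for $\beta>0$ and $\mu(0)=2$ for $\beta=0$.

\begin{lemma}\label{lem23}
For every $y\in\T$ and a.e. $t>0$,
\begin{equation}\label{ode}
\frac d{dt}\big[\theta(\varrho)+\Phi(X,t)\big]=\av{P(\rho)}-P(\varrho)+r(X,t),
\end{equation}
where $r:=\av{\rho u^2}-\av{\rho u}u-\av{\mu(\rho)u_x}+\I(F)$. There is a constant $\rho_+=\rho_+(\gamma,\beta,N_0)$ such that
\begin{equation}\label{upper}
\rho\le\rho_+,\qquad\|\Phi\|_{L^\infty}+\|\Phi_x\|_{L^1}\le CH^{1/2},\qquad\|r\|_{L^\infty}+\|r_x\|_{L^1}\le CD^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply $\I$ to the last equation of (\ref{mom}) and add $u\Phi_x=\rho u^2-\av{\rho u}u$. This gives
\[
\Phi_t+u\Phi_x=\mu(\rho)u_x-P(\rho)+\av{P(\rho)}+r.
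\]
Together with $\theta(\rho)_t+u\theta(\rho)_x=-\mu(\rho)u_x$, it implies (\ref{ode}). The chain rule applies because $\Phi_x$ is continuous and $\Phi_t\in L^2(0,T;C(\T))$. The bound on $\Phi$ follows from (\ref{I}) and (\ref{basic}).

Fix $T>0$ and let $\rho_T:=\max_{\T\times[0,T]}\rho$. Since $|\av{\rho u^2}-\av{\rho u}u|\le\|\rho u\|_{L^1}\|u_x\|_{L^1}$, Lemma \ref{lem22} gives
\[
\|r\|_{L^\infty}\le C(1+\rho_T+\rho_T^\beta)^{1/2}D^{1/2}\quad\text{on }[0,T].
\]
Hence, for $0\le t_1\le t_2\le T$ and $\tau:=t_2-t_1$,
\begin{equation}\label{int}
\Big|\theta(\varrho(y,t_2))-\theta(\varrho(y,t_1))-\int_{t_1}^{t_2}\big(\av{P(\rho)}-P(\varrho)\big)dt\Big|\le C+C(1+\rho_T+\rho_T^\beta)^{1/2}\tau^{1/2}.
\end{equation}

Let $\sigma\in(0,\frac12)$ and suppose that $\sigma\rho_T>\|\rho_0\|_{L^\infty}$. Choose $(y,t_2)$ with $\varrho(y,t_2)=\rho_T$. Then choose $t_1<t_2$ such that $\varrho(y,t_1)=\sigma\rho_T$ and $\varrho(y,\cdot)\ge\sigma\rho_T$ on $[t_1,t_2]$. By (\ref{int}), $\av{P(\rho)}\le C$ and Young's inequality,
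\[
\log\frac1\sigma+\Big(\frac{\rho_T}2\Big)^\beta\log2\le\int_{\sigma\rho_T}^{\rho_T}\frac{\mu(s)}s\,ds\le C_1+\Big(C_1-\frac{(\sigma\rho_T)^\gamma}2\Big)\tau+C_1\frac{1+\rho_T+\rho_T^\beta}{(\sigma\rho_T)^\gamma},
\]
with $C_1$ independent of $\sigma$. Fix $\sigma:=e^{-C_1-1}$. We conclude that either $\sigma\rho_T\le\max\{N_0,(2C_1)^{1/\gamma}\}$, or
\[
1+(\rho_T/2)^\beta\log2\le C\rho_T^{-\gamma}(1+\rho_T+\rho_T^\beta).
\]
Since $\gamma>1$, each alternative bounds $\rho_T$ in terms of $\gamma,\beta,N_0$. The estimates of $r$ now follow, using $r_x=-\av{\rho u}u_x+F-\av F$.
\end{proof}

\subsection{Estimates near vacuum}

We first show that the set where the density is small shrinks exponentially.

\begin{lemma}\label{lem24}
There are $c_0>0$ and $c_1\in(0,1]$ such that
\begin{equation}\label{lower}
\varrho(y,t)\ge c_1\min\{\br/2,\ \rho_0(y)e^{c_0t}\}.
\end{equation}
Let $\delta:=c_1/(2N_0)\le\br/2$ and $B(t):=\{x\in\T\,|\,\rho(x,t)<\delta\}$. Then
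\begin{equation}\label{B}
|B(t)|\le c_1^{-1}e^{-c_0t}.
\end{equation}
Moreover, there are constants $\Lambda=\Lambda(\gamma,\beta,N_0)$ and $C_T=C_T(\gamma,\beta,N_0,T)$ such that
\begin{align}
&|\log X_y(y,t)|\le\Lambda(1+t),\qquad t\ge0,\label{bilip}\\
&\|\varrho(\cdot+z,t)-\varrho(\cdot,t)\|_{L^1}\le C_T\big(\|\rho_0(\cdot+z)-\rho_0\|_{L^1}+|z|\big),\qquad 0\le t\le T,\quad z\in\R.\label{transl}
\end{align}
\end{lemma}

\begin{proof}
To prove (\ref{lower}) we may suppose $\varrho(y,t)<\br/2$. Let $t_1\ge0$ be the smallest time such that $\varrho(y,\cdot)\le\br/2$ on $[t_1,t]$. On this interval, $\av{P(\rho)}-P(\varrho)\ge(1-2^{-\gamma})\br^\gamma\ge\frac12N_0^{-\gamma}$. By (\ref{int}) and $\rho\le\rho_+$,
\[
\mu(0)\log\frac{\varrho(y,t)}{\varrho(y,t_1)}\ge\frac{t-t_1}{2N_0^\gamma}-C-C(t-t_1)^{1/2}\ge\frac{t-t_1}{4N_0^\gamma}-C.
\]
Hence $\varrho(y,t)\ge c_1\varrho(y,t_1)e^{c_0(t-t_1)}$. Either $t_1=0$ or $\varrho(y,t_1)=\br/2$, so (\ref{lower}) follows.

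If $X(y,t)\in B(t)$, then $\varrho(y,t)<c_1\br/2$, and (\ref{lower}) forces $\varrho(y,t)\ge c_1\rho_0(y)e^{c_0t}$. Thus $X_y=\rho_0/\varrho\le c_1^{-1}e^{-c_0t}$ at such points. Integrating in $y$ gives (\ref{B}). The bound (\ref{bilip}) follows from $X_y=\rho_0/\varrho$ and (\ref{int}) with $t_1=0$.

Next, let $\Theta:=e^{\theta/\mu(0)}$. This is $se^{s^\beta/\beta}$ for $\beta>0$ and $s$ for $\beta=0$, so $1\le\Theta'\le C$ on $(0,\rho_+]$. By (\ref{ode}),
\[
\Theta(\varrho)=\Theta(\rho_0)\exp\Big\{\frac1{\mu(0)}\Big(W-\int_0^tP(\varrho)\,ds\Big)\Big\},
\]
where
\[
W(y,t):=\Phi(y,0)-\Phi(X(y,t),t)+\int_0^t\big(\av{P(\rho)}+r(X(y,s),s)\big)ds.
\]
Composition with $X(\cdot,s)$ preserves the total variation. Hence (\ref{upper}) gives $\|W(t)\|_{L^\infty}+\|W_y(t)\|_{L^1}\le C_T$. Write $\Delta_zg:=g(\cdot+z)-g$. Since $P$ is Lipschitz on $[0,\rho_+]$,
\[
\|\Delta_z\varrho(t)\|_{L^1}\le C_T\Big(\|\Delta_z\rho_0\|_{L^1}+|z|+\int_0^t\|\Delta_z\varrho(s)\|_{L^1}ds\Big).
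\]
Gr\"onwall's inequality gives (\ref{transl}).
\end{proof}

The direct $L^p$ estimate of $f$ grows like $e^{(1-1/p)\rho_+t}$, and (\ref{B}) need not compensate for this. The next lemma replaces it by a bound with linear growth.

\begin{lemma}\label{lem25}
The functional $K_1(t):=\int_\T j\,\I(n)\,dx$ is absolutely continuous, and
\begin{equation}\label{K1}
K_1'=\av V-\bn\av S+\av j^2-\av{F\I(n)}.
\end{equation}
For all $t\ge0$ and $R>0$,
\begin{equation}\label{equi}
\int_0^t\int_{\T\times\R}\rho f^{7/5}dvdxd\tau\le C(1+t),\qquad\int_{\T\times\R}\Psi_R(f(t))\,dvdx\le\Omega(R)+CR^{-2/5}(1+t).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{mom}), $j_t=-S_x-F\in L^\infty(0,T;H^{-1})$ and $\I(n)_t=\av j-j\in L^\infty(0,T;L^2)$. Also $\I(n)\in L^\infty(0,T;H^1)$. The product rule is therefore justified by mollification in $x$, and it gives (\ref{K1}).

By Lemmas \ref{lem22}-\ref{lem23}, we have $|K_1|+\av S\le C$ and $|\av{F\I(n)}|\le CD^{1/2}$. Integrating (\ref{K1}) in time, we obtain
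\[
\int_0^t\av V\,d\tau\le C(1+t).
\]
By (\ref{v1}), $\int_0^t\av{\rho J}\,d\tau\le N_0+2\rho_+\bn t$. The first estimate in (\ref{equi}) now follows from (\ref{v4}). The second follows from the first, from (\ref{ren}), and from
\[
\Psi_R''\ge0,\qquad\frac{f^2}{R+f}\le f\min\Big\{1,\frac fR\Big\}\le R^{-2/5}f^{7/5}.\qedhere
\]
\end{proof}

We can now estimate the mass and the entropy of the particles near vacuum.

\begin{lemma}\label{lem26}
The quantity
\[
b(t):=\int_{B(t)}\int_\R f(1+\log^+f)\,dvdx
\]
satisfies $b(t)\le C$ and
\begin{equation}\label{b}
b(t)\le3\Omega(e^{c_0t/4})+Ce^{-c_0t/20}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is contained in (\ref{basic}). Let $R\ge e$. Where $f>R^2$, we have $1+\log f\le\frac32\log f\le3\log(f/R)$, so the integrand is at most $3\Psi_R(f)$. Where $f\le R^2$, we separate the regions $|v|\le R$ and $|v|>R$. With (\ref{equi}) this gives
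\[
b(t)\le3\Omega(R)+CR^{-2/5}(1+t)+(1+2\log R)\big(2R^3|B(t)|+R^{-2}\av S\big).
\]
Choose $R=e^{1+c_0t/4}$. Then (\ref{b}) follows from (\ref{B}) and the monotonicity of $\Omega$.
\end{proof}

\section{Long time behavior}

Throughout this section we write
\[
G(t):=\T\setminus B(t),\qquad a:=\rho-\br,\qquad Y:=D+b.
\]
Since $0\le\rho\le\rho_+$ and $\br\ge N_0^{-1}$, we have $ca^2\le\Pi(\rho)\le Ca^2$.

\begin{lemma}\label{lem31}
For a.e. $t>0$,
\begin{equation}\label{uh}
\|u\|_{L^\infty}^2+\int_Gh\,dx\le CY.
\end{equation}
\end{lemma}

\begin{proof}
The total momentum vanishes, so $\av j=-\br\bar u$. Hence
\[
(\br+\bn)\bar u=-\av{j-nu}-\av{n(u-\bar u)}.
\]
On $G$ we have $\rho\ge\delta$, and (\ref{v1}) gives $\int_G|j-nu|\,dx\le(\bn D/\delta)^{1/2}$. On $B$ we use $|j-nu|\le(nS)^{1/2}+n|\bar u|+nD^{1/2}$. Therefore
\[
(\br+\bn)|\bar u|\le\bn|\bar u|+CD^{1/2}+Cb^{1/2}.
\]
Together with $\|u-\bar u\|_{L^\infty}\le D^{1/2}$, this bounds $u$. By (\ref{v1}) again, $\int_Gh\,dx\le D/\delta+\bn\|u\|_{L^\infty}^2$.
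\end{proof}

\begin{prop}\label{prop31}
There are $\lambda_0=\lambda_0(\gamma,\beta,N_0)>0$ and a locally absolutely continuous function $L(t)$ such that
\begin{equation}\label{L}
\tfrac12H\le L\le2H,\qquad L'+\lambda_0L\le b\quad\text{for a.e. }t>0.
\end{equation}
\end{prop}

\begin{proof}
In addition to $K_1$, consider
\[
K_2:=-\int_\T j\,\I(\rho)\,dx,\qquad K_3:=\int_\T\rho u\,\I(\rho)\,dx.
\]
By (\ref{I}) and (\ref{basic}), $|K_1|+|K_2|+|K_3|\le CH$. The derivatives of $K_2$ and $K_3$ are computed as in Lemma \ref{lem25}, using $\I(\rho)_t=\av{\rho u}-\rho u$.

\emph{Step 1: The kinetic entropy.} Put $\mathsf e:=h+n\log(n/\bn)=\int_\R f\log(f/M_c)\,dv$, so that $E=\av{\mathsf e}$. Where $n>0$, let $\vartheta:=V/n^2>0$. We apply $s\ge1+\log s$ with $s=n\vartheta/\bn$, and then (\ref{v2}), to get
\begin{equation}\label{luest}
\frac V{\bn}-S=n\Big(\frac{n\vartheta}{\bn}-\vartheta\Big)-\frac{j^2}n\ge n\log\frac n{\bn}-n(\vartheta-1-\log\vartheta)-\frac{j^2}n\ge\mathsf e-3h.
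\end{equation}
Where $n=0$, both ends of (\ref{luest}) vanish. We use this inequality on $G$. On $B$ we use instead $V\ge0$ and $\mathsf e\le\int_\R f\log^+f\,dv+\frac12S+Cn$, which give
\[
\frac V{\bn}-S\ge\mathsf e-\frac32S-C\int_\R f(1+\log^+f)\,dv.
\]
By (\ref{basic}), $|\av{F\I(n)}|\le C(DE)^{1/2}$. Thus (\ref{K1}) and (\ref{uh}) yield
\begin{equation}\label{K1est}
\frac1{\bn}K_1'\ge\frac12E-\frac32\int_BS\,dx-CY.
\end{equation}

\emph{Step 2: The kinetic energy near vacuum.} By (\ref{mom}),
\[
K_2'=-\av{Sa}+\av{F\I(\rho)}+\av{j(\rho u-\av{\rho u})}.
\]
On $B$ we have $-a\ge\br/2$. On $G$ we apply (\ref{v3}) with $z=a/(4\rho_+)\in[-\frac14,\frac14]$, which gives
\[
Sa\le4\rho_+h+n\varphi,\qquad\varphi:=a+\frac{a^2}{2\rho_+}.
\]
Here $|\varphi|\le\frac32|a|\le C$ and $\av\varphi=\|a\|_{L^2}^2/(2\rho_+)$. Let $\eta>0$. Young's inequality $n\psi\le n\log(n/\bn)-n+\bn e^\psi$ with $\psi=\varphi/\eta$ gives
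\[
\av{n\varphi}\le\eta E+\eta\bn\av{e^{\varphi/\eta}-1}\le\eta E+\bn\av\varphi+C_\eta\av{\varphi^2}\le\eta E+C_\eta\|a\|_{L^2}^2.
\]
Since $\int_Bn|\varphi|\,dx\le Cb$, it follows from (\ref{uh}) that
\[
\int_GSa\,dx\le\eta E+C_\eta\|a\|_{L^2}^2+CY.
\]
The other two terms in $K_2'$ satisfy
\[
|\av{F\I(\rho)}|\le CD^{1/2}\|a\|_{L^2},\qquad|\av{j(\rho u-\av{\rho u})}|\le2\rho_+\|j\|_{L^1}\|u\|_{L^\infty}\le\eta E+C_\eta Y.
\]
With $\eta:=\br/24$, we obtain
\begin{equation}\label{K2est}
\frac3{\br}K_2'\ge\frac32\int_BS\,dx-\frac14E-C_2\|a\|_{L^2}^2-CY.
\end{equation}

\emph{Step 3: The fluid density.} Again by (\ref{mom}),
\[
K_3'=\av{(P(\rho)-P(\br))a}-\br\av{\rho u^2}+\av{\rho u}^2-\av{\mu(\rho)u_xa}+\av{F\I(\rho)}.
\]
The convexity of $P$ gives $(P(\rho)-P(\br))a\ge\br^{\gamma-1}a^2$. The last two terms are bounded by $CD^{1/2}\|a\|_{L^2}$, and $\av{\rho u^2}\le CY$ by (\ref{uh}). Hence
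\begin{equation}\label{K3est}
K_3'\ge\frac12\br^{\gamma-1}\|a\|_{L^2}^2-CY.
\end{equation}

\emph{Step 4: The Lyapunov functional.} Let $K:=\bn^{-1}K_1+3\br^{-1}K_2+2(C_2+1)\br^{1-\gamma}K_3$. When (\ref{K1est})-(\ref{K3est}) are combined, the integrals of $S$ over $B$ cancel. Since $H\le E+C\|a\|_{L^2}^2+CY$, we get
\[
K'\ge\frac14E+\|a\|_{L^2}^2-CY\ge cH-C(D+b).
\]
Set $L:=H-\varepsilon K$. By (\ref{ent}), $L'\le-D-\varepsilon cH+\varepsilon C(D+b)$. As $|K|\le CH$, (\ref{L}) holds for a small $\varepsilon=\varepsilon(\gamma,\beta,N_0)$, with $\lambda_0:=\varepsilon c/2$.
\end{proof}

\begin{prop}\label{prop32}
Let $0<\lambda\le\min\{\lambda_0/2,c_0/40\}$. Then, for all $t\ge0$,
\begin{equation}\label{decay}
H(t)+\int_t^{t+1}\|u(\tau)\|_{H^1}^2d\tau\le C\big(e^{-\lambda t}+\Omega(e^{2\lambda t})\big).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{L}),
\[
H(t)\le4H_0e^{-\lambda_0t}+2\int_0^te^{-\lambda_0(t-s)}b(s)\,ds.
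\]
We use $b\le C$ on $[0,t/2]$ and (\ref{b}) on $[t/2,t]$. This gives
\[
H(t)\le C\big(e^{-\lambda_0t/2}+e^{-c_0t/40}+\Omega(e^{c_0t/8})\big),
\]
which is the required bound on $H$, because $\Omega$ is nonincreasing. By (\ref{basic}), $\|u\|_{H^1}^2\le C(H+D)$. Thus (\ref{ent}) gives $\int_t^{t+1}\|u\|_{H^1}^2d\tau\le CH(t)$.
\end{proof}

\begin{prop}\label{prop33}
If $\rho_0\ge\rho_*>0$, then $\rho\ge\delta\min\{1,\rho_*\}$, and $(\ref{b2})$ holds for all $t\ge0$, with constants as in Theorem \ref{thm2}.
\end{prop}

\begin{proof}
The lower bound follows from (\ref{lower}). The same inequality shows that $B(t)$ is empty for $t\ge T_*:=c_0^{-1}\log^+(1/\rho_*)$, so that $b(t)=0$ for these times. By (\ref{L}) and the monotonicity of $H$,
\begin{equation}\label{Hexp}
H(t)\le4e^{\lambda_0T_*}H_0e^{-\lambda_0t},\qquad t\ge0.
\end{equation}
Together with the lower bound of $\rho$, this also gives the decay of $\|u\|_{L^2}$.

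For $t\ge T_*$, both $\varrho$ and $\br$ lie in $[\delta,\rho_+]$. Hence $P(\varrho)-P(\br)=\kappa\,(\theta(\varrho)-\theta(\br))$ for a function $\kappa(y,t)$ with $c\le\kappa\le C$. By (\ref{ode}), the function $Z:=\theta(\varrho)-\theta(\br)+\Phi(X,t)$ solves
\[
Z_t+\kappa Z=\kappa\Phi(X,t)+\av{P(\rho)}-P(\br)+r(X,t).
\]
By (\ref{basic}) and (\ref{upper}), the right-hand side is bounded by $C(H^{1/2}+D^{1/2})$, and $|Z(y,T_*)|\le C$. Therefore
\[
|Z(y,t)|\le Ce^{-c(t-T_*)}+C\int_{T_*}^te^{-c(t-s)}\big(H^{1/2}+D^{1/2}\big)ds.
\]
By (\ref{ent}), $\int_s^{s+1}(H^{1/2}+D^{1/2})\,d\tau\le2H(s)^{1/2}$. Summing over unit intervals and using (\ref{Hexp}), we get $|Z|\le C_*e^{-\lambda t}$ for any fixed $\lambda<\min\{c,\lambda_0/2\}$. Finally, $|\varrho-\br|\le C(|Z|+\|\Phi\|_{L^\infty})$ for $t\ge T_*$. For $t\le T_*$ the desired bound follows from $\rho\le\rho_+$.
\end{proof}

\section{Proofs of main results}

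\noindent\underline{\textbf{\textit{Proof of Theorem \ref{thm1}:}}} \emph{Step 1: Regular approximations.} Let $\eta_k$ be a nonnegative even mollifier supported in $[-\frac1k,\frac1k]$. As in \cite{LS}, set
\[
\rho_0^k:=\eta_k*\rho_0+\frac1k,\qquad u_0^k:=\frac{\eta_k*(m_0/\sqrt{\rho_0})}{\sqrt{\rho_0^k}},\qquad f_0^k:=\big(\eta_k(x)\eta_k(v)\big)*\big(f_0\mathbf 1_{|v|\le k}\big).
\]
Lemma \ref{lemLS} provides regular solutions $(\rho^k,u^k,f^k)$ with these data. Quantities attached to them carry the index $k$.

We have $\rho_0^k\to\rho_0$ in $L^q$ for all $q<\infty$, $\sqrt{\rho_0^k}u_0^k\to m_0/\sqrt{\rho_0}$ in $L^2$, and $(1+v^2)(f_0^k-f_0)\to0$ in $L^1$. Hence $(\br^k,\bn^k,u_c^k)\to(\br,\bn,u_c)$. The function $s\log s$ is convex, and $\Psi_R$ is convex and increasing. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\limsup_{k\to\infty}H_0^k\le H_0,\qquad\Omega^k(R)\le\Omega(R)\quad\text{for all }R>0.
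\end{equation}
For large $k$, (\ref{N0}) holds with $2N_0$ in place of $N_0$. All estimates of Sections 2-3 are thus uniform in $k$. We return to the original frame. This adds $u_c^kt$ to the flow and does not change $\varrho^k$.

\emph{Step 2: Passage to the limit.} Fix $T>0$. We pass to subsequences without relabeling, and use a diagonal argument in $T$.

We begin with the density. Since $\|\Delta_z\rho_0^k\|_{L^1}\le\|\Delta_z\rho_0\|_{L^1}$, (\ref{transl}) shows that mollification approximates $\varrho^k(\cdot,t)$ in $L^1$, uniformly in $k$ and $t\le T$. Thus, for each $\varepsilon>0$, these functions lie within distance $\varepsilon$ in $L^1$ of a bounded subset of $W^{1,\infty}(\T)$. By (\ref{bilip}), the maps $X^k(\cdot,t)$ are uniformly bi-Lipschitz. The functions $\rho^k(\cdot,t)=\varrho^k(\cdot,t)\circ X^k(\cdot,t)^{-1}$ therefore have the same approximation property, and they form a relatively compact subset of $L^1(\T)$. In addition, $\rho^k\le\rho_+$ and $\rho^k_t$ is bounded in $L^\infty(0,T;H^{-1})$. The Arzel\`a-Ascoli theorem gives
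\begin{equation}\label{rhoconv}
\rho^k\to\rho\quad\text{in }C([0,T];L^q(\T))\text{ for all }q<\infty,\text{ and a.e.}
\end{equation}

By Lemma \ref{lem22}, $u^k\rightharpoonup u$ in $L^2(0,T;H^1)$. With (\ref{rhoconv}), this identifies the weak limits of $\rho^ku^k$, $\sqrt{\rho^k}u^k$, $\mu(\rho^k)u^k_x$ and $\sqrt{\mu(\rho^k)}u^k_x$. The sequence $\rho^ku^k$ is bounded in $L^\infty(0,T;L^2)$. By (\ref{mom}) and (\ref{basic}), its time derivative is bounded in $L^2(0,T;H^{-1})$. Hence $\rho^ku^k\to\rho u$ in $C([0,T];H^{-1})$. Pairing with $u^k$, we find $\int_0^T\av{\rho^k|u^k|^2}\,dt\to\int_0^T\av{\rho u^2}\,dt$. Consequently
\begin{equation}\label{uconv}
\sqrt{\rho^k}u^k\to\sqrt\rho u\quad\text{in }L^2(\T\times(0,T)),\text{ a.e., and in }L^2(\T)\text{ for a.e. }t.
\end{equation}

By $(\ref{basic})_2$ and the Dunford-Pettis theorem, all $f^k(t)$ lie in one weakly compact subset of $L^1(\T\times\R)$. For $\phi\in C_c^\infty(\T\times\R)$, the equation gives
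\[
\Big|\frac d{dt}\int_{\T\times\R}f^k\phi\,dvdx\Big|\le C_\phi(1+\|u^k\|_{L^\infty}),
\]
and the right-hand side is bounded in $L^2(0,T)$. Hence $f^k\to f$ in $C([0,T];L^1_{weak})$. The second moments are bounded, so $(1+|v|)f^k\rightharpoonup(1+|v|)f$ in $L^1(\T\times\R)$ for each $t$, and also in $L^1(\T\times\R\times(0,T))$.

By Egorov's theorem, weak $L^1$ convergence is preserved under multiplication by a uniformly bounded sequence that converges a.e. Thus $\rho^kf^k\rightharpoonup\rho f$ and $\rho^kvf^k\rightharpoonup\rho vf$. Let $\chi_A$ denote truncation at the levels $\pm A$. By (\ref{rhoconv})-(\ref{uconv}), we also have $\chi_A(\rho^ku^k)f^k\rightharpoonup\chi_A(\rho u)f$. The truncation error satisfies
\[
\int_0^T\int_\T|\rho^ku^k-\chi_A(\rho^ku^k)|\,n^k\,dxdt\le\frac{\bn^k}A\int_0^T\|\rho^ku^k\|_{L^\infty}^2dt\le\frac{C}A,
\]
with $C$ independent of $k$ and $A$, and the same bound holds for the limit. Letting $A\to\infty$, we obtain $\rho^ku^kf^k\rightharpoonup\rho uf$ in $L^1(\T\times\R\times(0,T))$. Every term of (\ref{m1}) now passes to the limit in distributions. So do the initial conditions and the conservation laws.

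\emph{Step 3: The estimates $(\ref{r1})$-$(\ref{b1})$.} The function $\log(M_c/M_c^k)$ is affine in $v$, and its coefficients tend to zero. The functional $g\mapsto\int(g\log(g/M_c)-g+M_c)\,dvdx$ is weakly lower semicontinuous on nonnegative functions in $L^1$. With (\ref{rhoconv})-(\ref{uconv}), this gives
\begin{equation}\label{lsc}
H(t)\le\liminf_{k\to\infty}H^k(t)\quad\text{for a.e. }t.
\end{equation}
The bounds in Definition \ref{defn} and the inequality (\ref{ei}) follow from Lemma \ref{lem22}, (\ref{ent}), (\ref{jensen}) and lower semicontinuity. The estimates (\ref{r1}) follow from (\ref{upper}), (\ref{B}) and (\ref{rhoconv}).

By Proposition \ref{prop32}, (\ref{jensen}) and (\ref{lsc}), the left-hand side of (\ref{b1}) is at most $C(e^{-\lambda t}+\Omega(e^{2\lambda t}))$. Separating the sets $\{f_0\le R\}$ and $\{f_0>R\}$, we find
\[
\Omega(R^2)\le\frac{\bn}R+\omega(R),\qquad R\ge2.
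\]
This proves (\ref{b1}) when $e^{\lambda t}\ge2$. For the remaining times it suffices to use $\Omega(1)\le C$.

Finally, if $f_0\in L^p$ with $1<p<\infty$, then
\[
\omega(R)\le\frac2{p-1}R^{-(p-1)/2}\|f_0\|_{L^p}^p.
\]
If $f_0\in L^\infty$, then $\omega(R)=0$ for large $R$. In both cases the decay in (\ref{b1}) is exponential.\hfill$\square$

\medskip
\noindent\underline{\textbf{\textit{Proof of Theorem \ref{thm2}:}}} The approximate data satisfy $\rho_0^k\ge\rho_*$, so Proposition \ref{prop33} holds uniformly in $k$. Its conclusions pass to the limit by (\ref{jensen})-(\ref{lsc}). The solution of \cite[Theorem 1.2]{LS} is itself a regular solution, and Proposition \ref{prop33} applies to it directly.\hfill$\square$

\medskip
\noindent\underline{\textbf{\textit{Proof of Theorem \ref{thm3}:}}} \emph{Step 1: Persistence of vacuum.} The system and the approximate data are invariant under the reflection
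\[
(\rho,u,f)(x,v,t)\mapsto\big(\rho(-x,t),\ -u(-x,t),\ f(-x,-v,t)\big).
\]
By the uniqueness in Lemma \ref{lemLS}, so are the approximate solutions. Hence $u_c^k=0$, $u^k(0,t)=0$ and $X^k(0,t)=0$.

For large $k$ we have $\rho_0^k=1/k$ on $(-\ell_0/2,\ell_0/2)$. By (\ref{bilip}), the image of this interval under $X^k(\cdot,t)$ contains $(-\ell(t),\ell(t))$, where
\[
\ell(t):=\frac{\ell_0}2e^{-\Lambda(1+t)}.
\]
On this image, $\rho^k\le e^{\Lambda(1+t)}/k$, because $\varrho^k=\rho_0^k/X_y^k$. Letting $k\to\infty$, we get $\rho(x,t)=0$ for a.e. $|x|<\ell(t)$.

\emph{Step 2: Free transport.} Fix $t>0$, and let $U\subset\R^2$ be the open disc centered at the origin with radius $\xi:=\ell(t)/(1+t)<\frac12$. If $(x,v)\in U$ and $0\le s\le t$, then $|x+sv|<\ell(t)\le\ell(s)$. For $\phi\in C_c^\infty(U)$, the test function $\phi(x-sv,v)$ is therefore supported in the vacuum for $s\in[0,t]$. The weak form of $(\ref{m1})_3$ and the weak continuity of $f$ give
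\begin{equation}\label{free}
f(x+tv,v,t)=f_0(x,v)\quad\text{for a.e. }(x,v)\in U.
\end{equation}

If $f_0>R$ at some point outside $U$, then $f_0>R$ on $U$ by monotonicity, and so $\pi\xi^2R<\bn$. Thus $\{f_0>R\}\subset U$ whenever $R\ge\bn/(\pi\xi^2)$. Set $\Lambda_0:=2\Lambda+2$. We can choose $R_0\ge\max\{1,e\bn\}^2$, independent of $t$, so that
\[
R:=R_0e^{\Lambda_0t}\ge\frac{\bn}{\pi\xi^2}.
\]
The function $f\log(f/M_c)-f+M_c$ is nonnegative, and $M_c\le\bn$. The shear in (\ref{free}) preserves measure. Hence
\[
H(t)\ge\int_{\{f_0>R\}}f_0(\log f_0-\log\bn-1)\,dvdx\ge\frac12\omega(R),
\]
and
\[
\|f(t)-M_c\|_{L^1}\ge\int_{\{f_0>R\}}(f_0-\bn)\,dvdx\ge\frac12\int_{\{f_0>R\}}f_0\,dvdx.
\]
This is (\ref{b3}).

\emph{Step 3: The criterion for exponential decay.} If $f_0\in L^p$ for some $p>1$, then $H$ decays exponentially by Theorem \ref{thm1}. If $H$ decays exponentially, then so does $\|f-M_c\|_{L^1}$, by the Csisz\'ar-Kullback inequality. Suppose finally that $\|f-M_c\|_{L^1}$ decays exponentially. By (\ref{b3}), there is $\alpha>0$ such that $\int_{\{f_0>R\}}f_0\,dvdx\le CR^{-\alpha}$ for all large $R$. For $1<p<1+\alpha$ it follows that
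\[
\|f_0\|_{L^p}^p=(p-1)\int_0^\infty R^{p-2}\int_{\{f_0>R\}}f_0\,dvdx\,dR<\infty.
\]
The three properties are therefore equivalent.\hfill$\square$

\section{Appendix}

Let $L^2_k$ be the space of functions $g$ with $(1+v^2)^{k/2}g\in L^2(\T\times\R)$. From \cite{LS} we use only the following existence, regularity and uniqueness statement.

\begin{lemma}[{\cite[Theorem 1.2]{LS}}]\label{lemLS}
Let $\rho_0,\,m_0/\rho_0\in H^1(\T)$, $\inf\rho_0>0$, and $0\le f_0\in L^2_{k_0}\cap L^\infty$ with $k_0>\frac72$. Then the IVP $(\ref{m1})$-$(\ref{P})$ has a global solution such that, for every $T>0$,
\[
\left\{
\begin{aligned}
&\inf_{\T\times[0,T]}\rho>0,\quad\rho,u\in L^\infty(0,T;H^1),\quad u\in L^2(0,T;H^2),\quad u_t\in L^2(0,T;L^2),\\
&0\le f\in L^\infty(0,T;L^2_{k_0}\cap L^\infty),\quad f_v\in L^2(0,T;L^2_{k_0}),\quad t^{3/2}f_x,\ tf_{vv}\in L^\infty(0,T;L^2_{k_0-2}).
\end{aligned}
\right.
\]
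It is unique in the regularity class of that theorem, which is invariant under $(x,v,u)\mapsto(-x,-v,-u)$.
\end{lemma}

The last lemma concerns functions of $v$ alone. It is applied above at fixed $(x,t)$.

\begin{lemma}\label{lemv}
Let $f\ge0$ on $\R$ satisfy $(1+v^2)f\in L^1(\R)$ and $n>0$, and let $u\in\R$. Define $n,j,S,V,h,J,Q$ as in Sections 1-2, and put $\vartheta:=V/n^2$. Then
\begin{align}
&2h\ge\frac{j^2}n+n(\vartheta-1-\log\vartheta),\label{v2}\\
&zS\le h+n(z+2z^2)\qquad\text{for }|z|\le\tfrac14.\label{v3}
\end{align}
If $J<\infty$, then also
\begin{align}
&|j-nu|^2\le nQ,\qquad J\le Q+2n,\qquad h\le Q+nu^2,\label{v1}\\
&\int_\R f^{7/5}dv\le V+J.\label{v4}
\end{align}
\end{lemma}

\begin{proof}
The relative entropy of $f$ with respect to any Gaussian of mass $n$ is nonnegative. The Gaussian with mean $j/n$ and variance $\vartheta$ gives (\ref{v2}). The centered Gaussian with variance $(1-2z)^{-1}$ gives $zS\le h-\frac n2\log(1-2z)$. This implies (\ref{v3}), since $-\log(1-s)\le s+s^2$ for $|s|\le\frac12$.

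The first inequality in (\ref{v1}) follows from $j-nu=\int_\R(f_v+(v-u)f)\,dv$ and the Cauchy-Schwarz inequality. The second follows from $Q=J-2n+\int_\R(v-u)^2f\,dv$. The third follows from the Gaussian logarithmic Sobolev inequality \cite{gross},
\[
h\le\frac12\int_\R\frac{|f_v+vf|^2}f\,dv.
\]

For (\ref{v4}), we integrate by parts to get $n=-\int_\R(v-j/n)f_v\,dv\le(n\vartheta J)^{1/2}$. This means $n^3\le VJ$. Also $\sup f\le\int_\R|f_v|\,dv\le(nJ)^{1/2}$. Therefore
\[
\int_\R f^{7/5}dv\le n(nJ)^{1/5}=(n^3)^{2/5}J^{1/5}\le V^{2/5}J^{3/5}\le V+J.\qedhere
\]
\end{proof}

\end{document}
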